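\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{{\mathcal K}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title[Permeability and impermeability: a short proof]{A short proof of permeability and impermeability through a perforated domain for the 2D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an ideal incompressible fluid outside many inclusions of size $\eps$, at distance $d_\eps$ from one another. Lacave and Masmoudi found the critical distance which separates the regime where the inclusions disappear from the regime where they form a wall. It is $\eps$ if the inclusions fill a square, and $\eps^{2+1/\gamma}$ if they lie along a segment, $\gamma$ being their tangency exponent.

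We give a short proof of these theorems, without conformal mappings. A single $L^2$ inequality provides the a priori bound, the compactness in time and the permeability. The wall appears because the limit stream function is constant on the square or on the segment. We also obtain strong convergence of the velocity in the impermeable regime, and we correct the value of the circulation around the square.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the motion of an ideal planar fluid among a large number of small obstacles. For the Laplace equation and for viscous fluids, the effect of such a porous medium is a classical subject \cite{CM82,Allaire}. For the Euler equations, the first results concerned weakly nonlinear flows \cite{MikelicPaoli,LionsMasmoudi}. Bonnaillie-No\"el, Lacave and Masmoudi \cite{BLM} then found regimes in which the full equations do not see the obstacles. Lacave and Masmoudi \cite{LM} identified the critical distance between the obstacles, and described the limit on both sides of it.

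Our aim is to prove the two theorems of \cite{LM}, under the same assumptions, by a much shorter argument.

\subsection{The perforated domain}

The shape of the inclusions is a set $\K$ such that
\begin{description}
\item[(H1)] $\K\subset[-1,1]^2$ is the compact set enclosed by a Jordan curve of class $C^{1,\beta}$, $\beta>0$.
\end{description}
Throughout, $\eps\in(0,1]$ runs through a sequence tending to zero, and $d_\eps>0$. We put
\[
\ell=\eps+d_\eps,\qquad N=\Big\lfloor\frac{1+d_\eps}{\ell}\Big\rfloor,\qquad
z_{i,j}=(\tfrac\eps2,0)+\ell\,(i-1,j-1),\qquad \K^\eps_{i,j}=z_{i,j}+\tfrac\eps2\K .
\]
There are two configurations:
\begin{itemize}
\item the square $\Sigma=[0,1]^2$, with inclusions indexed by $1\le i,j\le N$;
\item the segment $\Sigma=[0,1]\times\{0\}$, with inclusions indexed by $1\le i\le N$ and $j=1$.
\end{itemize}
We write $\K^\eps$ for the union of the inclusions, $\Omega^\eps=\R^2\setminus\K^\eps$ and $\Omega=\R^2\setminus\Sigma$. The set $\K^\eps$ lies in $B(0,2)$, within distance $\eps$ of $\Sigma$, and
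\begin{equation}\label{N}
1-\ell<N\ell-d_\eps\le1,\qquad \eps N\le1,\qquad \eps N\le \eps+\eps/d_\eps .
\end{equation}

For the segment, one also needs the tangency exponent $\gamma\in(0,\infty]$ of $\K$ at the points $(\pm1,0)$:
\begin{description}
\item[(H2)] there are $\rho_0\in(0,1)$ and $\rho_1,\rho_2>0$ such that
\[
\big\{|y_2|\le\rho_0,\ |y_1|\le1-\rho_1|y_2|^{1+\gamma}\big\}\subset\K\subset\big\{|y_1|\le1-\rho_2|y_2|^{1+\gamma}\big\}.
\]
\end{description}
Thus $\gamma=1$ for a disk. For $\gamma=\infty$, (H2) means that $[-1,1]\times[-\rho_0,\rho_0]\subset\K$. In that case we set $\rho_1=\rho_2=0$, $\frac1\gamma=\frac1{1+\gamma}=0$ and $\frac\gamma{1+\gamma}=1$.

\subsection{The Euler equations and earlier results}

Fix $\omega_0\in L^\infty_c(\R^2)$. Let $(u^\eps,\omega^\eps)$ be the global weak solution of the Euler equations in $\Omega^\eps$, with initial vorticity $\omega_0|_{\Omega^\eps}$ and with zero initial circulation around each inclusion \cite{Yudo,Kikuchi,GV-Lac}. All fields defined in $\Omega^\eps$ are extended by zero to $\R^2$. We use the following classical properties of this solution, which are also the starting point of \cite[Section 2]{LM}.

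For every $t\ge0$ and $p\in[1,\infty]$, we have $\|\omega^\eps(t)\|_{L^p}\le\|\omega_0\|_{L^p}$. The field $v=u^\eps(t)$ is continuous up to the boundary and, by Kelvin's theorem, it solves
\begin{equation}\label{divcurl}
\begin{gathered}
\dv v=0\ \text{ and }\ \curl v=f\ \text{ in }\Omega^\eps,\qquad v\cdot n=0\ \text{ on }\partial\Omega^\eps,\\
\lim_{|x|\to\infty}v(x)=0,\qquad \oint_{\partial\K^\eps_{i,j}}v\cdot\tau\,ds=0\ \text{ for all }i,j,
\end{gathered}
\end{equation}
with $f=\omega^\eps(t)$. For every divergence free $\Phi\in C_c^\infty([0,\infty)\times\Omega^\eps)$,
\begin{equation}\label{momentum}
\int_0^\infty\!\!\int\big(u^\eps\cdot\partial_t\Phi+(u^\eps\otimes u^\eps):\nabla\Phi\big)=-\int u^\eps(0)\cdot\Phi(0).
\end{equation}
Finally, the vorticity is transported by a tangent field, so that its equation holds across the boundary: for every $\phi\in C_c^\infty(\R^2)$ and $0\le s\le t$,
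\begin{equation}\label{transport}
\int\big(\omega^\eps(t)-\omega^\eps(s)\big)\phi=\int_s^t\!\!\int\omega^\eps u^\eps\cdot\nabla\phi .
\end{equation}

We now describe the possible limits. In the whole plane, the velocity is given by
\[
K[f](x)=\frac1{2\pi}\int_{\R^2}\frac{(x-y)^\perp}{|x-y|^2}f(y)\,dy .
\]
By Yudovich's theorem \cite{Yudo}, there is a unique $\omega\in L^\infty(\R^+;L^1\cap L^\infty(\R^2))$ with $\omega(0)=\omega_0$ such that $(K[\omega],\omega)$ satisfies \eqref{transport}.

A \emph{global weak solution in $\Omega$} is a pair
\[
u\in L^\infty_\loc(\R^+;L^2_\loc(\overline\Omega)),\qquad \omega\in L^\infty(\R^+;L^1\cap L^\infty(\Omega)),
\]
with $\dv u=0$, $\curl u=\omega$ in $\Omega$ and $u\to0$ at infinity, which satisfies \eqref{momentum} and \eqref{transport} for test functions supported in $\Omega$. The condition $u\cdot n=0$ means that
\begin{equation}\label{tangent}
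\int_\Omega u(t)\cdot\nabla p=0\qquad\text{for all $p\in W^{1,\infty}(\Omega)$ with bounded support.}
\end{equation}
Here $p$ may jump across the segment, so that both of its sides are tested. We shall see that $u\cdot n=0$ also holds pointwise, away from the corners or endpoints of $\Sigma$. Fix once and for all $\chi\in C_c^\infty(\R^2)$ equal to $1$ on $B(0,2)$. As in \cite{LM}, the circulation around $\Sigma$ is evaluated through Stokes' formula:
\begin{equation}\label{circ}
\Gamma(t)=-\int_\Omega\big(\omega(t)\chi+u(t)\cdot\nabla^\perp\chi\big).
\end{equation}

After \cite{BLM,LM}, Lacave and Wang \cite{LW} extended the permeability of the segment to inclusions with corners, by refining the conformal mapping estimates. The critical regime $d_\eps\sim\eps$ in a two-dimensional array was studied by Hillairet, Lacave and Wu \cite{HLW} and by Duerinckx and Gloria \cite{DG}. These last two works view the stream function as the solution of an elliptic problem in which it is constant on each inclusion, and we do the same.

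\subsection{Main results}

\subsubsection{The square}

\begin{theorem}\label{thm:square}
Let $\Sigma=[0,1]^2$, assume {\rm (H1)}, and let $\omega_0\in L^\infty_c(\R^2)$.
\begin{enumerate}
\item[(i)] If $d_\eps/\eps\to\infty$, then
\begin{itemize}
\item $u^\eps\to u$ in $C([0,T];L^2_\loc(\R^2))$ for all $T$, and $\omega^\eps\rightharpoonup\omega$ weak-$*$ in $L^\infty(\R^+\times\R^2)$;
\item $(u,\omega)$ is the Yudovich solution in $\R^2$ with initial vorticity $\omega_0$.
\end{itemize}
\item[(ii)] If $d_\eps/\eps\to0$ and $(\pm1,0),(0,\pm1)\in\partial\K$, then, along a subsequence,
\begin{itemize}
\item $u^\eps\to u$ in $C([0,T];L^2_\loc(\Omega))$ for all $T$, and $\omega^\eps\rightharpoonup\omega$ weak-$*$ in $L^\infty(\R^+\times\Omega)$;
\item $(u,\omega)$ is a global weak solution in $\Omega$ with $u\cdot n=0$, with initial vorticity $\omega_0|_\Omega$ and with initial circulation
\begin{equation}\label{Gamma0}
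\Gamma(0)=\Big(1-\frac{|\K|}4\Big)\int_{[0,1]^2}\omega_0 .
\end{equation}
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.1]{LM}, the initial circulation is stated to be $0$. Since $|\K|<4$, this is true exactly when $\omega_0$ has zero integral over the square, for instance when it vanishes there. Otherwise the vorticity located between the inclusions must be counted. For example, take $\omega_0=\one_{[0,1]^2}$ and let $\K$ be the unit disk. The circulation of $u^\eps(0)$ along $\partial B(0,2)$ is the area of $\Omega^\eps\cap[0,1]^2$, which tends to $1-\pi/4$, although there is no vorticity outside the square.
\end{remark}

\subsubsection{The segment}

\begin{theorem}\label{thm:segment}
Let $\Sigma=[0,1]\times\{0\}$, assume {\rm (H1)--(H2)} with $\gamma\in(0,\infty]$, and let $\omega_0\in L^\infty_c(\R^2)$.
\begin{enumerate}
\item[(i)] If $d_\eps/\eps^{2+\frac1\gamma}\to\infty$, then the conclusions of Theorem~\ref{thm:square}~{\rm (i)} hold.
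\item[(ii)] If $d_\eps/\eps^{2+\frac1\gamma}\to0$, then, along a subsequence,
\begin{itemize}
\item $u^\eps\to u$ in $C([0,T];L^2_\loc(\Omega))$ for all $T$, and $\omega^\eps\rightharpoonup\omega$ weak-$*$ in $L^\infty(\R^+\times\Omega)$;
\item $(u,\omega)$ is a global weak solution in $\Omega$ with $u\cdot n=0$ on both sides of the segment, with initial vorticity $\omega_0$ and with circulation $0$.
\end{itemize}
\end{enumerate}
\end{theorem}

In both theorems the convergence of the velocity is stronger than in \cite{LM}, where it is only weak-$*$ in case (ii). The proof is simplified at three places.

\emph{Permeability.} In \cite{BLM,LM,LW}, a corrector is built from the Green function of the exterior of one inclusion, and four singular integrals are estimated through the Riemann mapping. It is noted at the end of \cite[Section 3]{LM} that a plain cutoff of the stream function $\Psi$ loses a factor $\eps$, and that a Bogovski\u{\i} corrector is only available for $d_\eps\gtrsim\eps$. We observe that nothing is lost if one cuts off $\Psi-\Psi(z_{i,j})$ instead of $\Psi$. This normalization is familiar for a single obstacle \cite{ILL}. Our cutoff function is a Lipschitz version of that of \cite{LM}.

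\emph{Compactness.} The orthogonality of the Leray projection is used in \cite{BLM,LM} to estimate the corrector. In the form of Lemma~\ref{lem:min}, it also shows that $u^\eps$ is bounded and Lipschitz in time, uniformly in $\eps$. Ascoli's theorem then gives strong convergence in both regimes. This replaces the energy estimate, the local Leray projections and the cancellation in the nonlinear term used in \cite{LM}.

\emph{Impermeability.} We prove that the limit stream function is constant on $\Sigma$, so that corners and endpoints need no special treatment. For the segment, we keep from \cite{LM} the idea of averaging over a thin strip. For the square, we compare neighboring inclusions, as in the network approximation of dense composites \cite{BK}. The comparison is the Courant--Lebesgue argument \cite{Courant}, which ignores the local shape of $\K$.

\medskip

Section~\ref{sec:conv} deduces the theorems from two stationary propositions. These are proved in Sections~\ref{sec:perm} and~\ref{sec:imperm}. Section~\ref{sec:final} contains two complements, which the proofs do not use.

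\medskip

{\it Notations:} $x^\perp=(-x_2,x_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Norms and integrals are over $\R^2$ unless another set is indicated. Constants $C$ do not depend on $\eps$ or on time. We set
\[
\delta=\min\Big(1,\frac{d_\eps}\eps\Big)\qquad\text{and, for the segment,}\qquad
\lambda_\eps=\eps\Big(\frac\eps{d_\eps}\Big)^{\frac\gamma{1+\gamma}}=\Big(\frac{\eps^{2+\frac1\gamma}}{d_\eps}\Big)^{\frac\gamma{1+\gamma}} .
\]
Cases (i) and (ii) of Theorem~\ref{thm:segment} are $\lambda_\eps\to0$ and $\lambda_\eps\to\infty$.

\section{Proof of the theorems}\label{sec:conv}

\subsection{A priori estimates}

Recall that for $f\in L^1\cap L^\infty$, the field $K[f]$ is continuous and divergence free, has curl $f$, tends to zero at infinity, and satisfies
\begin{equation}\label{BS}
\|K[f]\|_{L^\infty}+\|\nabla K[f]\|_{L^2}\le C\|f\|_{L^1\cap L^\infty}.
\end{equation}
The next lemma is a form of Kelvin's minimum energy principle.

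\begin{lemma}\label{lem:min}
Let $f\in L^1\cap L^\infty$ vanish on $\K^\eps$, and let $v$ solve \eqref{divcurl}. If $w\in L^2(\R^2)$ is divergence free in $\R^2$ and $w=K[f]$ a.e.\ on $\K^\eps$, then
\[
\|v-K[f]\|_{L^2}\le\|w\|_{L^2}.
\]
\end{lemma}

\begin{proof}
As $v$ is tangent, its extension by zero is divergence free in $\R^2$, and so is $h=v-K[f]$. In $\Omega^\eps$ the field $h$ is curl free. Its circulation around each inclusion is zero, because $f=0$ there. Hence $h=\nabla q$ in $\Omega^\eps$, and we extend $q$ to a function of $H^1_\loc(\R^2)$. Near infinity, $h_1-ih_2$ is holomorphic and tends to zero. Its Laurent series has no term in $1/z$, since $h$ has neither flux nor circulation on large circles. Therefore $h=O(|x|^{-2})$, so $h\in L^2$ and $q$ is bounded near infinity.

The field $g=h+w\in L^2$ is divergence free and vanishes on $\K^\eps$. Testing it against the gradient of $\chi(x/R)q(x)$ gives
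\[
\int\chi\Big(\frac xR\Big)h\cdot g=-\frac1R\int q\,(\nabla\chi)\Big(\frac xR\Big)\cdot g=O\big(\|g\|_{L^2(|x|>R)}\big).
\]
Letting $R\to\infty$, we get $\int h\cdot g=0$, that is, $\|h\|_{L^2}^2=-\int h\cdot w$.
\end{proof}

We split the velocity as
\[
u^\eps=k^\eps+h^\eps,\qquad k^\eps=K[\omega^\eps].
\]

\noindent{\bf Step 1: uniform bound.}
Write $k^\eps(t)=\nabla^\perp\Psi$ with $\Psi(0)=0$. By \eqref{BS}, $\Psi$ is Lipschitz, uniformly in $\eps$ and $t$. Lemma~\ref{lem:min} with $w=\nabla^\perp(\chi\Psi)$ bounds $h^\eps(t)$ in $L^2$. Thus
\begin{equation}\label{bound}
\|k^\eps(t)\|_{L^\infty}+\|\nabla k^\eps(t)\|_{L^2}+\|h^\eps(t)\|_{L^2}\le C .
\end{equation}

\noindent{\bf Step 2: Lipschitz bound in time.}
By \eqref{bound},
\[
\|\omega^\eps u^\eps\|_{L^2}\le\|\omega^\eps\|_{L^2}\|k^\eps\|_{L^\infty}+\|\omega^\eps\|_{L^\infty}\|h^\eps\|_{L^2}\le C .
\]
Hence \eqref{transport} says that $f=\omega^\eps(t)-\omega^\eps(s)$ equals $\dv G$, with $\|G\|_{L^2}\le C|t-s|$. In Fourier variables $|\widehat{K[f]}|=|\hat f|/|\xi|\le|\hat G|$, so $\|K[f]\|_{L^2}\le C|t-s|$. We can therefore apply Lemma~\ref{lem:min} to $v=u^\eps(t)-u^\eps(s)$ with $w=K[f]$ itself:
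\begin{equation}\label{lip}
\|h^\eps(t)-h^\eps(s)\|_{L^2}\le\|k^\eps(t)-k^\eps(s)\|_{L^2}\le C|t-s| .
\end{equation}

\noindent{\bf Step 3: extraction.}
By \eqref{bound}, \eqref{lip} and the theorems of Rellich and Ascoli, a subsequence of $k^\eps$ converges in $C([0,T];L^2_\loc(\R^2))$ for all $T$. Then, for every $t$, $\omega^\eps(t)=\curl k^\eps(t)$ converges weakly in $L^p$, $1<p<\infty$, to a limit $\omega(t)$ which obeys the same $L^1$ and $L^\infty$ bounds. The Biot--Savart kernel lies in $L^{4/3}+L^4$, so $k^\eps(t)\to K[\omega(t)]$ pointwise. In summary,
\begin{equation}\label{conv}
k^\eps\to K[\omega]\ \text{ in }C([0,T];L^2_\loc(\R^2)),\qquad \omega^\eps\rightharpoonup\omega\ \text{ weak-$*$ in }L^\infty(\R^+\times\R^2).
\end{equation}
It remains to study $h^\eps$.

\subsection{The limit for large distance}

\begin{proposition}[Permeability]\label{prop:perm}
Assume {\rm (H1)}. Let $f\in L^1\cap L^\infty$ vanish on $\K^\eps$, and let $v$ solve \eqref{divcurl}.
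\begin{itemize}
\item For the square, if $d_\eps\ge\eps$, then $\|v-K[f]\|_{L^2}\le C\|f\|_{L^1\cap L^\infty}\,(\eps+\eps/d_\eps)$.
\item For the segment, under {\rm (H2)}, $\|v-K[f]\|_{L^2}\le C\|f\|_{L^1\cap L^\infty}\,(\eps+\lambda_\eps)^{1/2}$.
\end{itemize}
\end{proposition}

Let us deduce point (i) of both theorems. The proposition gives $h^\eps\to0$ in $L^2$, uniformly in time. By \eqref{conv}, $u^\eps\to u=K[\omega]$ in $C([0,T];L^2_\loc(\R^2))$. The area of $\K^\eps$ tends to zero by \eqref{N}, so $\omega(0)=\omega_0$. As $u^\eps$ converges strongly and $\omega^\eps$ weakly, we can pass to the limit in \eqref{transport}. Thus $(u,\omega)$ is the Yudovich solution. Since it is unique, the whole sequence converges.

\subsection{The limit for small distance}

\begin{proposition}[Impermeability]\label{prop:imperm}
Make the assumptions of point {\rm (ii)} of either theorem. Let $v^\eps$ be divergence free in $\R^2$ and vanish on $\K^\eps$, and suppose that $v^\eps\rightharpoonup v$ weakly in $L^2_\loc(\R^2)$. Then $v=\nabla^\perp\psi$, where $\psi\in H^1_\loc(\R^2)$ vanishes on $\Sigma$ (in the sense of traces, for the segment).
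\end{proposition}

Let us deduce point (ii) of both theorems.

\noindent{\bf Step 1: the equations.}
Any open set $\mathcal O\Subset\Omega$ is contained in $\Omega^\eps$ for small $\eps$. There $h^\eps(t)$ is divergence free and curl free, hence harmonic, and it is bounded in $L^2$. So $(h^\eps(t))_\eps$ is precompact in $L^2_\loc(\Omega)$. By \eqref{lip} and Ascoli's theorem, after a further extraction, $h^\eps\to h$ in $C([0,T];L^2_\loc(\Omega))$ for all $T$. Thus
\[
u^\eps\to u=K[\omega]+h\quad\text{ in }C([0,T];L^2_\loc(\Omega)).
\]
This allows us to pass to the limit in \eqref{momentum}, \eqref{transport}, $\dv u^\eps=0$ and $\curl u^\eps=\omega^\eps$, for test functions supported in $\Omega$. Clearly $\omega(0)=\omega_0$ in $\Omega$. The field $h(t)$ is harmonic and bounded in $L^2(\Omega)$, so it tends to zero at infinity. Hence $(u,\omega)$ is a global weak solution in $\Omega$.

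\noindent{\bf Step 2: tangency.}
Fix $t$. By \eqref{bound}, $u^\eps(t)$ has a weak limit point in $L^2_\loc(\R^2)$. Proposition~\ref{prop:imperm} then shows that $u(t)=\nabla^\perp\psi$ in $\Omega$, with $\psi=0$ on $\Sigma$. Let $p$ be as in \eqref{tangent}. For the square, we extend $p$ to a Lipschitz function on $\R^2$ and find $\int_\Omega\nabla^\perp\psi\cdot\nabla p=\int_{\R^2}\nabla^\perp\psi\cdot\nabla p=0$. For the segment, let $p^\pm$ be the traces of $p$ on $\{x_2=0\}$ from above and from below. Integrating by parts in the two half-planes, we find
\[
\int_\Omega\nabla^\perp\psi\cdot\nabla p=\int_\R\psi(x_1,0)\,(p^+-p^-)'(x_1)\,dx_1=0,
\]
because $\psi(\cdot,0)=0$ on $[0,1]$ and $p^+=p^-$ elsewhere. This proves \eqref{tangent}. Moreover, the odd reflection of $\psi$ across a flat piece of the boundary has a bounded Laplacian, so it is $C^1$. Hence $u\cdot n=0$ pointwise, away from the corners or endpoints.

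\noindent{\bf Step 3: circulation.}
Stokes' formula and \eqref{divcurl} give $\int(\omega^\eps\chi+u^\eps\cdot\nabla^\perp\chi)=0$ at every time. Letting $\eps\to0$ and comparing with \eqref{circ}, we obtain
\begin{equation}\label{Gamma}
\Gamma(t)=\int_\Sigma\omega(t,x)\,dx .
\end{equation}
This is zero for the segment. For the square, each inclusion fills the fraction $\eps^2|\K|/(4\ell^2)\to|\K|/4$ of its periodicity cell, so $\one_{\K^\eps}\rightharpoonup\frac{|\K|}4\one_\Sigma$ weak-$*$ in $L^\infty$. Therefore $\omega(0)=(1-|\K|/4)\,\omega_0$ in $\Sigma$, which gives \eqref{Gamma0}.

\section{Permeability}\label{sec:perm}

We prove Proposition~\ref{prop:perm} by choosing a suitable $w$ in Lemma~\ref{lem:min}.

\subsection{The corrector}

Let $\varphi:\R^2\to[0,1]$ be a Lipschitz function which equals $1$ on $\K$ and vanishes outside $P=(-1-\delta,1+\delta)\times(-2,2)$. The rectangles $P_{i,j}=z_{i,j}+\frac\eps2P$ are disjoint. Indeed, their width is $\eps(1+\delta)\le\ell$, and in the case of the square their height is $2\eps\le\ell$. Write $K[f]=\nabla^\perp\Psi$ and set
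\[
w=\nabla^\perp\sum_{i,j}\varphi\Big(\frac{x-z_{i,j}}{\eps/2}\Big)\big(\Psi(x)-\Psi(z_{i,j})\big).
\]
This field is divergence free and equals $K[f]$ a.e.\ on $\K^\eps$. Since $|\Psi-\Psi(z_{i,j})|\le\sqrt2\,\eps\|K[f]\|_{L^\infty}$ on $P_{i,j}$, we have there
\[
|w(x)|\le C\|K[f]\|_{L^\infty}\big(1+|\nabla\varphi(y)|\big),\qquad y=\frac{x-z_{i,j}}{\eps/2}.
\]
If $M$ is the number of inclusions, Lemma~\ref{lem:min} and \eqref{BS} yield
\begin{equation}\label{perm}
\|v-K[f]\|^2_{L^2}\le C\|f\|_{L^1\cap L^\infty}^2\,M\eps^2\big(1+\|\nabla\varphi\|_{L^2}^2\big).
\end{equation}

\subsection{Choice of the cutoff function}

\noindent{\bf Case 1: the square.}
Here $\delta=1$, so $\varphi$ can be chosen independent of $\eps$. As $M=N^2$, the claim follows from \eqref{perm} and \eqref{N}.

\noindent{\bf Case 2: the segment.}
Let $b(s)=\delta+\rho_2|s|^{1+\gamma}$, which is the constant $\delta$ if $\gamma=\infty$, and
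\[
\varphi(y)=\min\Big\{1,\ (2-|y_2|)_+,\ \frac{(1+\delta-|y_1|)_+}{b(y_2)}\Big\}.
\]
By (H2), $\varphi=1$ on $\K$. Let $E\subset P$ be the set where $0<\varphi<1$ and the minimum is given by the third term. The section of $E$ at height $y_2$ has length at most $2b(y_2)$, and on it $|\nabla\varphi|\le(1+|b'(y_2)|)/b(y_2)\le C/b(y_2)$. Outside $E$, $|\nabla\varphi|\le1$ a.e. Hence
\begin{equation}\label{neck}
\|\nabla\varphi\|_{L^2}^2\le|P|+C\int_{-2}^2\frac{ds}{b(s)}\le C\delta^{-\frac\gamma{1+\gamma}} .
\end{equation}
The last inequality is immediate if $\gamma=\infty$. Otherwise, it follows from the substitution $s=\delta^{1/(1+\gamma)}\sigma$ and the integrability of $(1+\rho_2|\sigma|^{1+\gamma})^{-1}$ on $\R$. Since $M\eps^2\le\eps$ and $\eps\delta^{-\gamma/(1+\gamma)}=\max(\eps,\lambda_\eps)$, \eqref{perm} completes the proof of Proposition~\ref{prop:perm}.

\section{Impermeability}\label{sec:imperm}

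We prove Proposition~\ref{prop:imperm}. In both configurations $\delta=d_\eps/\eps\to0$, and we take $\eps$ small. Write $v^\eps=\nabla^\perp\psi^\eps$ and $v=\nabla^\perp\psi$, with stream functions of mean zero on $B=B(0,3)$. Then $\psi^\eps\rightharpoonup\psi$ weakly in $H^1(B)$. It suffices to show that $\psi$ is constant on $\Sigma$.

\subsection{Inclusions along the segment}

Consider the strip $S=(0,L)\times(0,a)$, where
\[
L=N\ell-d_\eps\to1,\qquad a=\tfrac12\rho_0\,\eps\,\delta^{\frac1{1+\gamma}}\to0 .
\]
By (H2), $\K$ contains the rectangle $\{|y_1|\le1-\rho_1\delta,\ 0\le y_2\le\rho_0\delta^{1/(1+\gamma)}\}$. So each inclusion covers a length at least $\eps-\rho_1d_\eps$ of every horizontal section of $S$, and
\[
|S\setminus\K^\eps|\le(1+\rho_1)Nd_\eps\,a\le C\delta a .
\]
Let $\mu^\eps(x_1)=\frac1a\int_0^a\psi^\eps(x_1,x_2)\,dx_2$. As $\nabla\psi^\eps=0$ on $\K^\eps$, the Cauchy--Schwarz inequality gives
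\[
\int_0^L|(\mu^\eps)'|\le\frac1a\int_{S\setminus\K^\eps}|\nabla\psi^\eps|\le C\Big(\frac\delta a\Big)^{1/2}=C\Big(\frac{2}{\rho_0\lambda_\eps}\Big)^{1/2}\longrightarrow0 .
\]
On the other hand, $\|\mu^\eps-\psi^\eps(\cdot,0)\|_{L^2(0,1)}\le\sqrt a\,\|\nabla\psi^\eps\|_{L^2(B)}\to0$. The trace operator is weakly continuous, so $\mu^\eps\rightharpoonup\psi(\cdot,0)$ in $L^2(0,1)$. Hence $\psi(\cdot,0)$ has zero derivative on $(0,1)$, as required.

\subsection{Inclusions filling the square}\label{sec:square}

The set $\K$ is the closure of its interior, which is connected. In particular, $\psi^\eps$ is equal to a constant $c_{i,j}$ on $\K^\eps_{i,j}$.

Take two horizontal or vertical neighbors, with constants $c$ and $c'$, and let $m$ be the midpoint of their centers. Since $(\pm1,0),(0,\pm1)\in\K$, each of the two inclusions has points at distances $d_\eps/2$ and $d_\eps/2+\eps$ from $m$. By connectedness, the circle $\partial B(m,r)$ meets the interiors of both inclusions whenever $d_\eps/2<r<\eps$. For almost every such $r$, it follows that
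\[
|c-c'|^2\le\Big(\int_{\partial B(m,r)}|\nabla\psi^\eps|\Big)^2\le2\pi r\int_{\partial B(m,r)}|\nabla\psi^\eps|^2 .
\]
We divide by $r$, integrate in $r$, and sum over all pairs of neighbors. The disks $B(m,\eps)\subset B$ have bounded overlap, so
\begin{equation}\label{jumps}
\ln(2/\delta)\sum|c-c'|^2\le C\|\nabla\psi^\eps\|_{L^2(B)}^2\le C .
\end{equation}

Let $\bar\psi^\eps$ be the step function equal to $c_{i,j}$ on the cell $Q_{i,j}=z_{i,j}+(-\ell/2,\ell/2)^2$. By \eqref{N}, these cells cover any given compact subset of $(0,1)^2$ when $\eps$ is small, up to a null set. The function $\psi^\eps-c_{i,j}$ vanishes on a fraction at least $|\K|/16$ of $Q_{i,j}$, so Poincar\'e's inequality gives
\[
\|\psi^\eps-\bar\psi^\eps\|_{L^2(Q_{i,j})}\le C\ell\,\|\nabla\psi^\eps\|_{L^2(Q_{i,j})} .
\]
Summing the squares, we see that $\bar\psi^\eps\rightharpoonup\psi$ in $L^2_\loc((0,1)^2)$. There are at most $2N^2$ pairs of neighbors. By \eqref{jumps}, the total variation of $\bar\psi^\eps$ is therefore
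\[
\ell\sum|c-c'|\le\sqrt2\,N\ell\,\Big(\sum|c-c'|^2\Big)^{1/2}\le\frac{C}{\sqrt{\ln(2/\delta)}}\longrightarrow0 .
\]
Hence $\nabla\psi=0$ in $(0,1)^2$. This proves Proposition~\ref{prop:imperm}, and with it Theorems~\ref{thm:square} and~\ref{thm:segment}.

\section{Final remarks}\label{sec:final}

\subsection{Kelvin's theorem for the square}

In Theorem~\ref{thm:square}~(ii), the circulation keeps the value \eqref{Gamma0} for all times. To see this, fix $t$ and extend $u(t)$ by zero in the square. By Proposition~\ref{prop:imperm} and \eqref{bound}, $h^\eps\rightharpoonup h=u-K[\omega]$ weakly in $L^2(\R^2)$. Let $w^\eps$ be the field $\nabla^\perp(\chi\Psi)$ used to prove \eqref{bound}. As $k^\eps$ converges boundedly and pointwise, $w^\eps$ converges in $L^2$ to a field $w$, which equals $K[\omega]$ on $B(0,2)$.

The divergence free field $g=h+w$ vanishes in the square. Let $g_r$ be its dilation of ratio $r>1$ about the center of the square. For small $\eps$, $g_r$ vanishes on $\K^\eps$, so $w^\eps-g_r$ is admissible in Lemma~\ref{lem:min}. Hence
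\[
\limsup_{\eps\to0}\|h^\eps\|_{L^2}\le\lim_{r\to1}\|w-g_r\|_{L^2}=\|h\|_{L^2},
\]
and $h^\eps\to h$ strongly. In particular, $u^\eps(t)\to0$ in $L^2(\Sigma)$ for every $t$. By dominated convergence in \eqref{transport}, $\omega(t)=\omega(0)$ inside the square, and \eqref{Gamma} gives $\Gamma(t)=\Gamma(0)$.

\subsection{Inclusions with corners}

Sections~\ref{sec:perm} and~\ref{sec:imperm} do not use the smoothness of $\partial\K$, except through Lemma~\ref{lem:min}. Section~\ref{sec:square} applies to the closure $\K\subset[-1,1]^2$ of any connected open set, provided that $(\pm1,0),(0,\pm1)\in\K$. So Proposition~\ref{prop:imperm} holds for a square filled with inclusions having corners, a configuration left open in \cite{LW}. For the segment with $\gamma=0$, the integral in \eqref{neck} is $O(1+|\ln\delta|)$, in agreement with the permeability condition $\eps|\ln d_\eps|\to0$ of \cite{LW}.

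\end{document}
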